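\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}

\begin{center}
{\Large\bf Lower bounds and exact zeros of lepton flavor violation in the
two-loop $LLQd^cQd^c$ neutrino mass model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The two-loop neutrino mass model with scalar leptoquarks and a color-octet
Majorana fermion has been compared with flavor data on slices of its parameter
space, and its three-leptoquark version was set aside on flavor grounds. We treat
all values of the CP phases and Casas--Ibarra parameters analytically, at leading
order, after proving that the two-loop integral is a strictly totally positive
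function of the leptoquark masses. With two leptoquarks, $\mu\to eee$ has a
positive lower bound except at one value of the Majorana phase and one value of
the heavier leptoquark mass, where it vanishes together with $\mu\to e\gamma$.
With three leptoquarks both decays can be removed for any leptoquark masses. The
oscillation data can even be reproduced with each leptoquark coupled to a single
lepton flavor, so that no flavor-violating leptonic or radiative decay of the muon
or the tau occurs at one loop. Such solutions exist for every value of the octet
mass and of the lightest leptoquark mass. They require normal ordering, leptonic
CP conservation and a lightest neutrino mass below $12.5\meV$.
\end{abstract}

\section{Introduction}

Oscillation experiments have measured most of the neutrino mass matrix without
revealing what generates it. If the masses arise from loops, as in the models of
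Zee and Babu~\cite{ZB}, the responsible particles can be far lighter than in the
see-saw mechanism. There are many such models~\cite{review}, and they can be
ordered by the $\Delta L=2$ effective operators that they induce~\cite{BL}. Their
main experimental appeal is that the couplings which mix the neutrinos are
expected to induce lepton flavor violating (LFV) decays of the charged leptons as
well. How firm this expectation is has to be decided model by model, because the
oscillation data do not fix the couplings.

Angel, Cai, Rodd, Schmidt and Volkas~\cite{ACRSV} completed the operator
$LLQd^cQd^c$ with scalar leptoquarks and a color-octet Majorana fermion. They found
that two leptoquarks fit the data, and that $\mu\to e\gamma$, $\mu\to eee$ and
$\mu\leftrightarrow e$ conversion in nuclei give the leading constraints. Their
analysis set the CP phases and the complex angle of the Casas--Ibarra
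parameterization~\cite{CI} to zero, anticipating that other values would tighten
the bounds. They also argued that three leptoquarks would lead to excessive flavor
violation. Later, the Casas--Ibarra angle was varied numerically in connection with
the $B$ anomalies~\cite{CGSV}, the LHC reach was estimated~\cite{CNHH}, and LFV was
compared with neutrinoless double beta decay for two leptoquarks and selected
flavor patterns~\cite{EGH}. We know of no determination of how small LFV can be in
this model.

That is the question answered here. We obtain three results.
\begin{enumerate}
\item For two leptoquarks we find, within a factor of two, the smallest
$\mu$--$e$ couplings compatible with a given neutrino mass matrix. This gives a
lower bound on $\Br(\mu\to eee)$ for all Casas--Ibarra angles. The bound vanishes
only at a blind spot, which we locate in closed form, and there the decay can
indeed be switched off. Flavor violation always remains in at least two of the
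three lepton pairs.
\item For three leptoquarks of arbitrary distinct masses, the $\mu$--$e$
couplings can be set to zero for a generic neutrino mass matrix. This version of
the model is therefore not disfavored by muon decays.
\item Three leptoquarks suffice to remove flavor violation from all three pairs.
Lepton mixing then comes entirely from the mass dependence of the two-loop
integral. We prove that such solutions exist and derive their predictions.
\end{enumerate}

Several ideas that we use have precedents. Zeros in a Yukawa matrix are known to
give relations among neutrino parameters~\cite{FGY}, and they have been used to
suppress LFV in the scotogenic and Zee models~\cite{IYZ,HT}. Grimus and Lavoura
obtained lepton mixing from diagonal Yukawa couplings and a non-diagonal heavy
Majorana mass matrix~\cite{GL}. In our solutions there is no such matrix to
adjust, and its place is taken by a calculable loop function. Other positivity
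properties of Feynman integrals were studied in Ref.~\cite{pos}, and the
mathematical tools of Appendix~\ref{app:int} are classical~\cite{Karlin,PS}.

We specify the model in Sec.~\ref{sec:model} and establish the structure of the
neutrino mass matrix in Sec.~\ref{sec:mass}. Flavor violation with two and three
leptoquarks is treated in Secs.~\ref{sec:two} and~\ref{sec:three}.
Section~\ref{sec:other} discusses the effects that lie beyond our approximation,
and Sec.~\ref{sec:conc} concludes. Two technical proofs are given in the
appendices.

\section{The Model}
\label{sec:model}

The new fields are $N$ scalars $\phi_\alpha\sim(3^*,1,1/3)$ and one Majorana
fermion $f\sim(8,1,0)$. Baryon number is conserved. We work in the regime of
Ref.~\cite{ACRSV}, where the new fields couple only to the third quark generation,
\begin{equation}
-\Delta\mathcal L=\Big(\lambda_{i\alpha}\,\overline{L^c_i}\,Q_3\,\phi_\alpha
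+w_\alpha\,\overline{b_R}\,f\,\phi_\alpha^*
+\tfrac12 m_f\,\overline{f^c}f+\mathrm{h.c.}\Big)
+m_{\phi_\alpha}^2\phi_\alpha^\dagger\phi_\alpha\ .
\label{eq:L}
\end{equation}
Here $i=e,\mu,\tau$, and $Q_3$ is the doublet that contains the top quark. In the
notation of that paper, $\lambda_{i\alpha}=\lambda^{LQ}_{i3\alpha}$ and
$w_\alpha=\lambda^{df}_{3\alpha}$. Couplings to right-handed leptons and scalar
quartic couplings are neglected. We take the leptoquark masses to be distinct and
all $w_\alpha$ to be non-zero. Neutrino masses are evaluated at two loops and LFV
at one loop, and ``exact'' always refers to these orders.

For numerical values we use the NuFIT~7.0 fit with ATM-IC23~\cite{nufit} and the
standard parameterization of the mixing matrix $U$. For normal ordering (NO),
\begin{equation}
\begin{gathered}
s_{12}^2=0.3039\,,\quad s_{23}^2=0.480\,,\quad s_{13}^2=0.02240\,,\quad
\delta=(207^{+24}_{-38})^\circ\,,\\
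\Delta m^2_{21}=74.51\meV^2\,,\quad \Delta m^2_{31}=2514\meV^2\ .
\end{gathered}
\label{eq:data}
\end{equation}
For inverted ordering (IO) the values are $0.3034$, $0.553$, $0.02245$,
$287^\circ$, $74.38\meV^2$ and $\Delta m^2_{32}=-2526\meV^2$. All numbers below
are obtained by substitution into closed formulae.

\section{Neutrino Masses}
\label{sec:mass}

With the bottom mass neglected in the propagators, the neutrino mass matrix
is~\cite{ACRSV}
\begin{equation}
M_{ij}=\kappa\sum_{\alpha,\beta}\Lambda_{i\alpha}\,
K(m_{\phi_\alpha}^2,m_{\phi_\beta}^2)\,\Lambda_{j\beta}\ ,\qquad
\Lambda_{i\alpha}=\lambda_{i\alpha}w_\alpha\ ,\qquad
\kappa=\frac{4m_fm_b^2V_{tb}^2}{(16\pi^2)^2}\ ,
\label{eq:M}
\end{equation}
where, in Euclidean space,
\begin{equation}
K(a,b)=\frac1{\pi^4}\int
\frac{d^4p\,d^4q}{p^2(p^2+a)\,q^2(q^2+b)\,[(p-q)^2+m_f^2]}\ .
\label{eq:K}
\end{equation}
The matrix of integrals $I$ of Ref.~\cite{ACRSV} is $\pi^4K$. The value of $\kappa$
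affects the size of the couplings, but none of the zeros or neutrino predictions
that we derive.

\subsection{Total Positivity of the Matrix of Integrals}

In Appendix~\ref{app:int} we prove that $K$ is strictly totally positive. This
means that for every $m_f\ge0$ and every $n$,
\begin{equation}
\det\big[K(a_i,b_j)\big]_{i,j=1}^n>0\qquad\text{if}\quad
0<a_1<\dots<a_n\ ,\quad 0<b_1<\dots<b_n\ .
\label{eq:TP}
\end{equation}
In particular, the matrix of integrals is positive definite.\footnote{The two
approximate $2\times2$ matrices in Sec.~3.1 of Ref.~\cite{ACRSV} have negative
determinants. By Eq.~(\ref{eq:TP}), the terms dropped there cannot be neglected in
the smaller eigenvalue.} Flavor physics depends on the normalized kernel
\begin{equation}
\rho(a,b)=\frac{K(a,b)}{\sqrt{K(a,a)K(b,b)}}\ .
\end{equation}
For $a<b<c$, the minors with rows $(a,b)$ and columns $(a,b)$ or $(b,c)$ give
\begin{equation}
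0<\rho(a,b)<1\ ,\qquad \rho(a,c)<\rho(a,b)\,\rho(b,c)\ .
\label{eq:rho}
\end{equation}
Hence $\rho(a,b)$ decreases strictly with $b$ for $b>a$.

We also need the size of $K$. Let $K_0$ and $\rho_0$ denote the values at $m_f=0$.
Appendix~\ref{app:int} shows that
\begin{equation}
K(a,b)\le K_0(a,b)\ ,\qquad K_0(a,a)=\frac{\pi^2}{3a}\ ,\qquad
K(a,a)\ge\frac{\pi^2}{6a}\quad\text{for } a\ge m_f^2\ .
\label{eq:bounds}
\end{equation}
The function $\rho_0$ depends only on $L=|\ln(b/a)|$. It is given exactly by
Eq.~(\ref{eq:K0}), and for $L>3$ it is accurately represented by
\begin{equation}
\rho_0(L)=\frac{3}{\pi^2}\,e^{-L/2}\Big[\frac{L^2}2+L+1+\frac{\pi^2}3
-\Big(\frac L2+\frac34\Big)e^{-L}+\mathcal O(Le^{-2L})\Big]\ .
\label{eq:rho0}
\end{equation}
Equations~(\ref{eq:bounds}) and~(\ref{eq:rho0}) imply that
$\rho(a,b)=\mathcal O(b^{-1/2}\ln^2b)$ at large $b$. Therefore, \emph{for any $m_f$
and $a$, each number in $(0,1)$ equals $\rho(a,b)$ for exactly one $b>a$.} Since
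$\rho$ is continuous and strictly monotonic, this $b$ depends continuously on $a$
and on the prescribed number.

\subsection{Normalized Couplings}

We absorb the diagonal integrals into the couplings by defining
\begin{equation}
k_\alpha=\kappa K(m_{\phi_\alpha}^2,m_{\phi_\alpha}^2)\ ,\qquad
X_{i\alpha}=\sqrt{k_\alpha}\,\Lambda_{i\alpha}\ ,\qquad
R_{\alpha\beta}=\rho(m_{\phi_\alpha}^2,m_{\phi_\beta}^2)\ .
\end{equation}
Equation~(\ref{eq:M}) becomes
\begin{equation}
M=XRX^T\ .
\label{eq:XRX}
\end{equation}
We shall work with all solutions $X$ of this equation at once, which covers every
value of the Casas--Ibarra parameters. One minor of $M$ appears repeatedly,
\begin{equation}
\Delta=M_{ee}M_{\mu\mu}-M_{e\mu}^2\ .
\end{equation}

\section{Flavor Violation with Two Leptoquarks}
\label{sec:two}

At order $\lambda^2$, and for any $N$, an amplitude that changes the lepton flavor
$i$ into $j$ is a linear combination of the products
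\begin{equation}
z^{ij}_\alpha=\lambda_{i\alpha}\lambda^*_{j\alpha}\ .
\end{equation}
We call the pair $ij$ \emph{flavor conserving} if $z_\alpha^{ij}=0$ for every
$\alpha$. This is the condition for these amplitudes to vanish at all energies,
since $z^{ij}_\alpha$ is the residue of the $\phi_\alpha$ pole in lepton--top
scattering. We write $z_\alpha$ for $z^{\mu e}_\alpha$.

The order-$\lambda^4$ box for $\mu\to eee$ contains
$z_\alpha|\lambda_{e\beta}|^2$. Thus, if the pair $\mu e$ is flavor conserving, the
complete one-loop amplitudes for $\mu\to e\gamma$ and $\mu\to eee$ vanish. In
$\mu\leftrightarrow e$ conversion only one box survives. It has an internal
$\nu_\tau$ and is proportional to
$|V_{td}|^2z^{\mu\tau}_\alpha z^{\tau e}_\beta$~\cite{ACRSV}.

Now let $N=2$ and $\rho=R_{12}$. One neutrino is massless, and
\begin{equation}
M_{ij}=m_aU_{ia}U_{ja}+m_b\,e^{i\eta}\,U_{ib}U_{jb}\ ,
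\label{eq:M2}
\end{equation}
where $(a,b)=(2,3)$ for NO and $(1,2)$ for IO, and $\eta$ is the Majorana phase.
It follows that
\begin{equation}
\Delta=m_am_b\,e^{i\eta}d^2\ ,\qquad d=U_{ea}U_{\mu b}-U_{eb}U_{\mu a}\ .
\label{eq:d}
\end{equation}
By unitarity, $|d|=|U_{\tau1}|$ for NO and $|U_{\tau3}|$ for IO. No element of $U$
vanishes, so $\Delta\ne0$, and likewise for the other two principal $2\times2$
minors. The data also give $M_{ee}\neq0$, because
$m_a|U_{ea}|^2\ne m_b|U_{eb}|^2$.

\subsection{The Smallest $\mu$--$e$ Couplings}

Define $P_\alpha=X_{e\alpha}X_{\mu\alpha}$. These quantities measure the flavor
violation, because
\begin{equation}
|P_\alpha|=k_\alpha|w_\alpha|^2|z_\alpha|\ .
\label{eq:Pz}
\end{equation}
Let also $Q_1=X_{e1}X_{\mu2}$ and $Q_2=X_{e2}X_{\mu1}$, so that $Q_1Q_2=P_1P_2$.
The $e$--$\mu$ block of Eq.~(\ref{eq:XRX}) and its determinant give
\begin{equation}
M_{e\mu}=P_1+P_2+\rho\,(Q_1+Q_2)\ ,\qquad \Delta=(1-\rho^2)(Q_1-Q_2)^2\ .
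\end{equation}
The two numbers $M_{e\mu}\pm\rho\sqrt{\Delta/(1-\rho^2)}$ are therefore equal to
$P_1+P_2+2\rho Q_1$ and $P_1+P_2+2\rho Q_2$, in some order. One of $|Q_1|$ and
$|Q_2|$ is at most $\sqrt{|P_1P_2|}$. Every solution thus obeys
\begin{equation}
\overline m\equiv\min_\pm\Big|M_{e\mu}\pm\rho\sqrt{\frac{\Delta}{1-\rho^2}}\Big|
\ \le\ |P_1|+|P_2|+2\rho\sqrt{|P_1P_2|}\ .
\label{eq:mbar}
\end{equation}

Conversely, choose
\begin{equation}
X_{e1}=\sqrt{M_{ee}}\ ,\quad X_{e2}=0\ ,\quad
X_{\mu2}=\pm\frac1{X_{e1}}\sqrt{\frac{\Delta}{1-\rho^2}}\ ,\quad
X_{\mu1}=\frac{M_{e\mu}}{X_{e1}}-\rho X_{\mu2}\ .
\label{eq:sol2}
\end{equation}
This reproduces the $e$--$\mu$ block of $M$. Since $M$ has rank two and
$\Delta\ne0$, its $\tau$ row is a linear combination of its other two rows. Taking
the $\tau$ row of $X$ to be the same combination reproduces all of $M$. This
solution has $P_2=0$ and, for one choice of sign, $|P_1|=\overline m$. Together
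with Eq.~(\ref{eq:mbar}) we obtain
\begin{equation}
\frac{\overline m}{1+\rho}\ \le\ \min_X\big(|P_1|+|P_2|\big)\ \le\ \overline m\ .
\label{eq:twosided}
\end{equation}
The mass $\overline m$ depends only on the neutrino parameters and on $\rho$. It
fixes the smallest possible $\mu$--$e$ couplings to better than a factor of two.

\subsection{The Blind Spot}

By Eq.~(\ref{eq:twosided}), the pair $\mu e$ can be flavor conserving if and only
if $\overline m=0$, that is,
\begin{equation}
M_{e\mu}^2=\rho^2M_{ee}M_{\mu\mu}\ .
\label{eq:blind}
\end{equation}
The electron then couples to only one leptoquark and the muon only to the other,
and either assignment is possible. For a diagonal loop matrix the condition would
be the familiar texture zero $M_{e\mu}=0$. Here the leptoquark masses can be
adjusted to satisfy it.

Equation~(\ref{eq:blind}) says that $T=M_{e\mu}/\sqrt\Delta$ is real, with
$T^2=\rho^2/(1-\rho^2)$. From Eqs.~(\ref{eq:M2}) and~(\ref{eq:d}), up to an overall
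sign,
\begin{equation}
T=Ae^{-i\eta/2}+Be^{i\eta/2}\ ,\qquad
A=\sqrt{\frac{m_a}{m_b}}\,\frac{U_{ea}U_{\mu a}}d\ ,\quad
B=\sqrt{\frac{m_b}{m_a}}\,\frac{U_{eb}U_{\mu b}}d\ .
\end{equation}
Suppose that $|A|\ne|B|$. Since
$\mathrm{Im}\,T=\mathrm{Im}[(B-A^*)e^{i\eta/2}]$, there is exactly one $\eta$
modulo $2\pi$ for which $T$ is real. Substituting it back, we find
\begin{equation}
e^{i\eta_*}=\frac{B^*-A}{B-A^*}\ ,\qquad
\frac{\rho_*}{\sqrt{1-\rho_*^2}}=\frac{\big||B|^2-|A|^2\big|}{|B-A^*|}\ .
\label{eq:star}
\end{equation}
As $0<\rho_*<1$, the result of Sec.~\ref{sec:mass} applies. \emph{For any octet
mass and any mass of the lighter leptoquark, there is exactly one Majorana phase
and one mass of the heavier leptoquark for which the pair $\mu e$ can be flavor
conserving.}

For NO the assumption holds throughout the $3\sigma$ ranges and for every $\delta$,
because
\begin{equation}
\frac{|B|}{|A|}=\frac{m_3|U_{e3}U_{\mu3}|}{m_2|U_{e2}U_{\mu2}|}
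>\frac{5.6\times0.144\times0.656}{0.560\times0.677}>1\ .
\end{equation}
For IO, $|B|^2-|A|^2$ is proportional to a non-constant linear function of
$\cos\delta$, so the assumption fails for at most one value of $\cos\delta$.
Examples are given in Tab.~\ref{tab:two}. They show that freeing the phases and the
Casas--Ibarra angle can remove the constraints from $\mu\to e\gamma$ and
$\mu\to eee$ altogether.

\begin{table}[t]\centering
\begin{tabular}{cc|cccc}\hline\hline
ordering&$\delta$&$\eta_*$&$\rho_*$&$m_{\phi_2}/m_{\phi_1}$&$|M_{ee}|$ [meV]\\\hline
NO&$0$&$0$&0.79&4.6&3.7\\
NO&$180^\circ$&$0$&0.20&75&3.7\\
NO&$207^\circ$&$33^\circ$&0.21&71&3.6\\
NO&$270^\circ$&$114^\circ$&0.30&38&3.2\\
IO&$287^\circ$&$-19^\circ$&0.051&580&48\\\hline\hline
\end{tabular}
\caption{The blind spot of Eq.~(\ref{eq:star}) for best-fit angles and mass
splittings. The mass ratio refers to $m_f\ll m_{\phi_1}$. The other columns hold
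for any $m_f$.\label{tab:two}}
\end{table}

Flavor violation cannot be removed from two pairs at once. All principal
$2\times2$ minors of $M$ are non-zero, so the rows of $X$ are pairwise linearly
independent. If one pair is flavor conserving, its two rows have one non-zero entry
each, in different columns. The third row must then have two non-zero entries, and
both remaining pairs violate flavor.

\subsection{A Lower Bound on $\mu^-\to e^-e^+e^-$}

We now convert Eq.~(\ref{eq:mbar}) into a rate, keeping the amplitudes to order
$\lambda^2$. With $x_\alpha=m_t^2/m_{\phi_\alpha}^2$, the dipole and the
$Z$-penguin of Ref.~\cite{ACRSV} are proportional to
\begin{equation}
\mathcal D=\sum_\alpha z_\alpha x_\alpha F_\alpha\ ,\qquad
\mathcal Z=\sum_\alpha z_\alpha x_\alpha G_\alpha\ ,
\label{eq:DZ}
\end{equation}
where $F_\alpha=F(x_\alpha)$, $G_\alpha=G(x_\alpha)$ and
\begin{equation}
F(x)=\frac{1+4x-5x^2+2x(2+x)\ln x}{4(1-x)^4}\ ,\qquad
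G(x)=\frac{x-1-\ln x}{(1-x)^2}\ .
\end{equation}
The radiative decay has
$\Br(\mu\to e\gamma)=3\alpha_{\rm em}|\mathcal D|^2/(16\pi G_F^2m_t^4)$. The
left-handed $Z\mu e$ coupling has modulus $3|\mathcal Z|/32\pi^2$ in units of
$g/c_W$.

Let $g_L$ and $g_R$ be the coefficients of
$(\bar e_L\gamma^\nu\mu_L)(\bar e_{L,R}\gamma_\nu e_{L,R})$ in units of
$4G_F/\sqrt2$. Normalize the dipole coefficient $g_D$ by
$\Br(\mu\to e\gamma)=96\pi|g_D|^2/\alpha_{\rm em}$. The standard expression for the
three-body decay~\cite{KO} and its completed square are
\begin{align}
\Br(\mu\to eee)&=2|g_L|^2+|g_R|^2+8\,\mathrm{Re}\,[g_D^*(2g_L+g_R)]
+32\Big(\ln\frac{m_\mu^2}{m_e^2}-\frac{11}4\Big)|g_D|^2\nonumber\\
&=2|g_L+4g_D|^2+|g_R+4g_D|^2
+32\Big(\ln\frac{m_\mu^2}{m_e^2}-\frac{17}4\Big)|g_D|^2\ .
\end{align}
The first two terms in the last line sum to at least $\frac23|g_L-g_R|^2$. The
photon penguin cancels in this difference, which leaves
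$|g_L-g_R|=3|\mathcal Z|/32\pi^2$. Hence
\begin{equation}
\Br(\mu\to eee)\ge c_Z|\mathcal Z|^2+c_D|\mathcal D|^2\ ,\qquad
c_Z=\frac3{512\pi^4}\ ,\quad
c_D=\frac{\alpha_{\rm em}^2\big[\ln(m_\mu^2/m_e^2)-\frac{17}4\big]}
{16\pi^2G_F^2m_t^4}\ .
\end{equation}

Let $W=G_1F_2-G_2F_1$. Appendix~\ref{app:flavor} shows that $W\ne0$ when both
leptoquarks are heavier than $8m_t$, so the two penguins cannot be canceled
against each other. Equation~(\ref{eq:DZ}) gives
$Wx_1z_1=F_2\mathcal Z-G_2\mathcal D$, and the Cauchy--Schwarz inequality yields
\begin{equation}
|W|\,x_1|z_1|\le h_2\sqrt{\Br(\mu\to eee)}\ ,\qquad
h_\alpha=\sqrt{F_\alpha^2/c_Z+G_\alpha^2/c_D}\ .
\end{equation}
The same holds with $1\leftrightarrow2$. We insert these bounds into
Eqs.~(\ref{eq:Pz}) and~(\ref{eq:mbar}), and use $\rho<1$ and
$k_\alpha\le\pi^2\kappa x_\alpha/3m_t^2$. With $w=\max_\alpha|w_\alpha|$, the
result is
\begin{equation}
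\Br(\mu\to eee)\ \ge\
\left[\frac{3\,m_t^2\,W\,\overline m}
{\pi^2\kappa\,w^2\,(\sqrt{h_1}+\sqrt{h_2})^2}\right]^2 .
\label{eq:floor}
\end{equation}
This holds for every Casas--Ibarra angle, and it is positive everywhere except at
the blind spot.

As an illustration take $m_f=m_{\phi_1}=3\TeV$, $m_{\phi_2}=9\TeV$, $m_b=2.4\GeV$
and $m_t=163\GeV$. Then $|W|=0.47$, $h_1=1.02\times10^3$, $h_2=1.48\times10^3$ and
\begin{equation}
\Br(\mu\to eee)>7\times10^{-16}\Big(\frac{\overline m}{10\meV}\Big)^2
\Big(\frac{10^{-2}}{w}\Big)^4 .
\end{equation}
At the NO best fit, $\sqrt{|\Delta|}=9.65\meV$ and $|M_{e\mu}|<8.3\meV$, so
$\overline m$ is of the order of $10\meV$ for $\rho\approx0.9$. The bound is thus
relevant to a search with sensitivity $10^{-16}$~\cite{mu3e} only if the octet
couplings are small.

\section{Flavor Violation with Three Leptoquarks}
\label{sec:three}

\subsection{Removing the $\mu$--$e$ Transitions}

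Take any three leptoquark masses and any complex symmetric $M$ with $\Delta\ne0$
and $M_{\mu\mu}\ne0$. If instead $M_{ee}\ne0$, exchange $e$ and $\mu$ below. We
couple the muon only to $\phi_1$ and the electron only to $\phi_2$ and $\phi_3$,
\begin{equation}
X_\mu=(y,0,0)\ ,\qquad X_e=(0,v^T)\ ,\qquad
R=\begin{pmatrix}1&u^T\\u&S+uu^T\end{pmatrix}.
\end{equation}
By Eq.~(\ref{eq:TP}), the vector $u$ is non-zero and the real $2\times2$ matrix $S$
is positive definite. The $e$--$\mu$ block of Eq.~(\ref{eq:XRX}) is equivalent to
\begin{equation}
y^2=M_{\mu\mu}\ ,\qquad u^Tv=M_{e\mu}/y\ ,\qquad v^TSv=\Delta/y^2\ .
\end{equation}
Let $\sigma=u^TS^{-1}u>0$, and let $n$ be a real vector with $u^Tn=0$ and
$n^TSn=1$. The last two equations are solved by
\begin{equation}
v=\frac1y\Big(\frac{M_{e\mu}}\sigma\,S^{-1}u
+\sqrt{\Delta-M_{e\mu}^2/\sigma}\;n\Big)\ .
\end{equation}

It remains to find the $\tau$ row. With respect to the bilinear form $R$, the
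vectors $X_e$ and $X_\mu$ have Gram determinant $\Delta\neq0$. There is therefore a
vector $X_\perp$ orthogonal to both with $X_\perp RX_\perp^T=1$. We set
\begin{equation}
X_\tau=c_eX_e+c_\mu X_\mu+\sqrt{\det M/\Delta}\;X_\perp\ ,
\end{equation}
where $c_eM_{ej}+c_\mu M_{\mu j}=M_{\tau j}$ for $j=e,\mu$. This reproduces
$M_{\tau e}$ and $M_{\tau\mu}$, and the Schur complement formula gives
$M_{\tau\tau}$.

All $z_\alpha$ vanish in this solution. \emph{For three leptoquarks, $\mu\to
e\gamma$ and $\mu\to eee$ can thus be absent at one loop for any leptoquark masses,
either mass ordering and generic CP phases.} The hierarchy among the eigenvalues of
the matrix of integrals does not force these decays to occur.

\subsection{Conserving All Three Flavors}

Suppose now that all three pairs are flavor conserving. Each leptoquark then
couples to at most one lepton flavor. No row of $M$ vanishes, so the assignment of
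leptoquarks to flavors is one-to-one. After rephasing the leptons we have
\begin{equation}
r_{ij}\equiv\frac{M_{ij}}{\sqrt{M_{ii}M_{jj}}}=\rho(a_i,a_j)\ ,
\label{eq:diag}
\end{equation}
where $a_i$ is the squared mass of the leptoquark coupled to flavor $i$, and $M$ is
real and positive definite with positive entries. It is diagonalized by a real
orthogonal $U$ with positive eigenvalues. Hence $\delta=0$ or $\pi$, and the three
neutrinos have the same CP parity.

\subsubsection{Inverted Mass Ordering}

For $i\ne j$, orthogonality gives
\begin{equation}
M_{ij}=(m_2-m_1)U_{i2}U_{j2}-(m_1-m_3)U_{i3}U_{j3}\ .
\end{equation}
We have $|U_{i2}U_{j2}|\le\frac12$. Within the $3\sigma$ ranges,
$|U_{i3}U_{j3}|>0.08$ and
$(m_2-m_1)/(m_1-m_3)<\Delta m^2_{21}/|\Delta m^2_{31}|<0.04$. The second term
therefore fixes the sign of $M_{ij}$. The product
$M_{e\mu}M_{e\tau}M_{\mu\tau}$ then has the sign of
$-(U_{e3}U_{\mu3}U_{\tau3})^2$ and is negative. This contradicts
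Eq.~(\ref{eq:diag}), so inverted ordering is excluded.

\subsubsection{Normal Mass Ordering}

By the Perron--Frobenius theorem, the third column of $U$ can be chosen positive.
This fixes the signs of the rows. The two values of $\delta$ can be treated
together if we order the flavors as $(e,\ell,\ell')$, with
\begin{equation}
(\ell,\ell',s,c)=(\mu,\tau,s_{23},c_{23})\ \text{ for }\delta=0\ ,\qquad
(\ell,\ell',s,c)=(\tau,\mu,c_{23},s_{23})\ \text{ for }\delta=\pi\ .
\end{equation}
In both cases,
\begin{equation}
U_{i1}=\big(c_{12}c_{13},\ -s_{12}c-c_{12}s\,s_{13},\ s_{12}s-c_{12}c\,s_{13}\big)\ ,
\qquad U_{i3}=\big(s_{13},\ s\,c_{13},\ c\,c_{13}\big)\ .
\label{eq:U}
\end{equation}
The first column has signs $(+,-,+)$ throughout the allowed ranges. For $i\neq j$,
\begin{align}
M_{ij}&=-U_{i1}U_{j1}(m_2-m_1)+U_{i3}U_{j3}(m_3-m_2)\ ,\label{eq:Mij}\\
(M^{-1})_{ij}&=U_{i1}U_{j1}\Big(\frac1{m_1}-\frac1{m_2}\Big)
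-U_{i3}U_{j3}\Big(\frac1{m_2}-\frac1{m_3}\Big)\ .\label{eq:Minv}
\end{align}
Thus $M_{e\ell}$ and $M_{\ell\ell'}$ are positive, while the corresponding elements
of $M^{-1}$ are negative.

If $i$, $j$, $k$ are the three flavors, then $(M^{-1})_{ik}$ has the sign of
$r_{ij}r_{jk}-r_{ik}$. By Eq.~(\ref{eq:rho}) it is positive when $j$ belongs to the
leptoquark of intermediate mass. That leptoquark must therefore couple to $\ell$,
and we need $(M^{-1})_{e\ell'}>0$. Explicitly,
\begin{equation}
Y(m_1)\equiv\frac{m_3(m_2-m_1)}{m_1(m_3-m_2)}\ >\
\frac{U_{e3}U_{\ell'3}}{U_{e1}U_{\ell'1}}
=\frac{c\,s_{13}}{c_{12}(s_{12}s-c_{12}c\,s_{13})}\ .
\label{eq:Y}
\end{equation}
At fixed mass splittings $dm_k/dm_1=m_1/m_k$, so that
\begin{equation}
\frac{d\ln Y}{dm_1}=\Big(\frac{m_1}{m_3^2}-\frac1{m_1}\Big)
+\frac1{m_2}\Big(\frac{m_1}{m_3}-1\Big)<0\ .
\end{equation}
Hence $Y$ falls from infinity to $\Delta m^2_{21}/\Delta m^2_{32}\approx0.03$. The
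right-hand side of Eq.~(\ref{eq:Y}) exceeds $0.31$ within the $3\sigma$ ranges.
Equality therefore holds at a unique value $m_1=m_*$, and the condition is
$m_1<m_*$.

For the best-fit values and $\delta=\pi$ we find $m_*=10.5\meV$. The largest $m_*$
in the $3\sigma$ ranges occurs at $s^2=0.581$, $s_{12}^2=0.3212$,
$s_{13}^2=0.02069$, $\Delta m^2_{21}=76.62\meV^2$ and
$\Delta m^2_{31}=2469\meV^2$. There the right-hand side of Eq.~(\ref{eq:Y}) is
$0.318$, whereas $Y(12.5\meV)=0.314$. For all values of the new masses we conclude
that
\begin{equation}
m_1<12.5\meV\ ,\qquad \sum_km_k<81\meV\ ,\qquad
M_{ee}=\sum_kU_{ek}^2m_k<15\meV\ .
\label{eq:pred}
\end{equation}

\subsection{Existence of Solutions}

We now show that Eq.~(\ref{eq:diag}) can be solved. Fix any angles and mass
splittings in the $3\sigma$ ranges for NO, and take $\delta=0$ or $\pi$. Fix also
arbitrary values of $m_f$ and of the lightest leptoquark mass. We couple this
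leptoquark to $\ell'$. The argument is the same if it couples to $e$.

For each $m_1\in[0,m_*]$, form $M=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^T$ with the signs
of Eq.~(\ref{eq:U}). The numbers $r_{e\ell}$ and $r_{\ell\ell'}$ are positive by
Eq.~(\ref{eq:Mij}). They are smaller than one because the principal $2\times2$
minors of $M$ are positive, even at $m_1=0$. By Sec.~\ref{sec:mass} there are unique
squared masses $a_e>a_\ell>a_{\ell'}$, continuous in $m_1$, such that
\begin{equation}
\rho(a_{\ell'},a_\ell)=r_{\ell\ell'}\ ,\qquad \rho(a_\ell,a_e)=r_{e\ell}\ .
\end{equation}
The one remaining condition is the vanishing of the continuous function
\begin{equation}
H(m_1)=\rho(a_{\ell'},a_e)-r_{e\ell'}\ .
\end{equation}

At $m_1=m_*$ we have $r_{e\ell'}=r_{e\ell}r_{\ell\ell'}$. The second inequality in
Eq.~(\ref{eq:rho}) then gives $H(m_*)<0$.

At $m_1=0$ we use the identity
\begin{equation}
\det r=(1-r_{e\ell}^2)(1-r_{\ell\ell'}^2)-(r_{e\ell'}-r_{e\ell}r_{\ell\ell'})^2\ .
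\label{eq:detr}
\end{equation}
The determinant vanishes there, and the cofactor
$M_{e\ell}M_{\ell\ell'}-M_{e\ell'}M_{\ell\ell}=m_2m_3U_{e1}U_{\ell'1}$ is positive.
Hence $r_{e\ell'}$ is the smaller of the two roots of Eq.~(\ref{eq:detr}). The
matrix $\rho(a_i,a_j)$ differs from $r$ only in this entry, and its determinant is
positive by Eq.~(\ref{eq:TP}). Its entry thus lies strictly between the two roots,
which gives $H(0)>0$.

It follows that $H$ vanishes at some $m_1\in(0,m_*)$. At that point the couplings
\begin{equation}
\Lambda_i=\sqrt{\frac{M_{ii}}{\kappa K(a_i,a_i)}}
\label{eq:Lam}
\end{equation}
of each flavor to its own leptoquark reproduce $M$ exactly. \emph{For every octet
mass and every mass of the lightest leptoquark, the measured angles and mass
splittings can therefore be obtained with all three lepton pairs flavor
conserving.} By Sec.~\ref{sec:two}, three is the smallest number of leptoquarks for
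which this is possible. We have not shown that the zero of $H$ is unique.

\subsection{Masses and Couplings}

We take the values in Eq.~(\ref{eq:data}) with $\delta=\pi$, which lies within
$1\sigma$ of the best fit. The intermediate leptoquark then couples to $\tau$. For
$m_f\ll m_{\phi_1}$ the kernel tends to $\rho_0$, and Tab.~\ref{tab:three} locates
a zero of $H$ at
\begin{equation}
m_1\approx3.0\meV\ ,\qquad \sum_km_k\approx62\meV\ ,\qquad M_{ee}\approx5.9\meV\ .
\end{equation}
The leptoquarks coupled to $\mu$, $\tau$ and $e$ have masses in the ratio
$1:5.5:73$, or in the ratio $73:13:1$.

\begin{table}[t]\centering
\begin{tabular}{c|cc|cc|cc}\hline\hline
$m_1$ [meV]&$r_{e\tau}$&$r_{\mu\tau}$&$L_{e\tau}$&$L_{\mu\tau}$&
$\rho_0(L_{e\tau}+L_{\mu\tau})$&$r_{e\mu}$\\\hline
2&0.588&0.758&4.64&3.28&0.252&0.208\\
3&0.522&0.743&5.18&3.41&0.207&0.206\\
4&0.467&0.726&5.65&3.54&0.171&0.202\\\hline\hline
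\end{tabular}
\caption{The construction for $\delta=\pi$ and $m_f\ll m_{\phi_1}$, with
$\rho_0(L_{ij})=r_{ij}$. A solution requires the last two columns to
agree.\label{tab:three}}
\end{table}

Perturbative solutions also exist when the lightest states are at the TeV scale. Let
$m_f=m_{\phi_1}=3\TeV$ and $m_b=2.4\GeV$, and let $\phi_1$ couple to the muon. We
have $dM/dm_1=m_1M^{-1}$. On $(0,m_*)$ the diagonal elements and $M_{e\mu}$
therefore increase, while $M_{\mu\tau}$ decreases. Their values at the endpoints
give, in meV,
\begin{equation}
M_{e\mu}>2.04\ ,\quad M_{\mu\tau}>18.8\ ,\quad M_{ee}<12.4\ ,\quad
M_{\mu\mu}<31.0\ ,\quad M_{\tau\tau}<32.1\ .
\end{equation}
Hence $r_{e\mu}>0.10$ and $r_{\mu\tau}>0.59$. Equation~(\ref{eq:bounds}) implies
$\rho\le2\rho_0$ for these masses. Since $\rho_0(13)=0.047$ and
$\rho_0(7.5)=0.285$, the other two leptoquarks are lighter than $2.0$~PeV and
$128\TeV$. Equations~(\ref{eq:bounds}) and~(\ref{eq:Lam}) now give
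\begin{equation}
\Lambda_\mu<0.008\ ,\qquad \Lambda_\tau<0.34\ ,\qquad \Lambda_e<3.3\ .
\end{equation}
These bounds are crude but sufficient. If we choose $\lambda=w=\sqrt\Lambda$ for
each leptoquark, every Yukawa coupling is below $1.9$ and every ratio
$m_\phi/\lambda$ exceeds $30\TeV$. The limits from $Z$ decays and meson decays
collected in Ref.~\cite{ACRSV} probe this ratio only up to about $1\TeV$.

\section{Effects Beyond Leading Order}
\label{sec:other}

The zeros found above are not exact to all orders. A loop of $b$ and $f$ mixes
different leptoquarks in proportion to $w_\alpha w_\beta^*$, and this regenerates
LFV decays of the charged leptons at two loops. The same factor allows one-loop LFV
operators that contain right-handed $b$ quarks. We have not computed these effects.

For the solutions of Eq.~(\ref{eq:diag}) their form follows from symmetry. At
$w_\alpha=0$ each leptoquark carries one lepton flavor, and $L_e$, $L_\mu$ and
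$L_\tau$ are separately conserved. An LFV amplitude is therefore proportional to
$\Lambda_i\Lambda_j^*$, and so it stays fixed if $\lambda$ is increased and $w$
decreased at fixed neutrino masses. The same symmetry protects the flavor-diagonal
form of $\lambda$, up to corrections of order $w_\alpha w_\beta^*$. The relation
among the three leptoquark masses is not protected. It is a condition imposed by
the data, as is Eq.~(\ref{eq:blind}).

Higher-order corrections to $M$, including logarithms of the large mass ratios,
will shift the numbers in Tabs.~\ref{tab:two} and~\ref{tab:three} and the bounds in
Eq.~(\ref{eq:pred}). Couplings to the first two quark generations would add further
freedom, and the necessary conditions derived here do not cover them.

\section{Summary and Conclusions}
\label{sec:conc}

We have determined when neutrino mixing forces charged lepton flavor violation in
the two-loop $LLQd^cQd^c$ model. The total positivity of the loop integral made it
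possible to do so without fixing the CP phases or the Casas--Ibarra parameters.

With two leptoquarks, flavor violation is present in at least two lepton pairs. The
$\mu$--$e$ couplings obey the two-sided estimate~(\ref{eq:twosided}), and
$\mu\to eee$ obeys the lower bound~(\ref{eq:floor}). The only exception is the
blind spot~(\ref{eq:star}), which fixes the Majorana phase and the heavier
leptoquark mass.

With three leptoquarks there is no such lower bound at one loop. The $\mu$--$e$
couplings can be removed for any leptoquark masses, and for suitable masses all
three lepton flavors are conserved by the leptoquark--lepton couplings. Null results
in searches for one-loop LFV decays therefore cannot exclude the model.

The flavor-conserving solutions can be tested in other ways. They would be ruled
out by inverted ordering, by leptonic CP violation, or by neutrino masses above the
limits in Eq.~(\ref{eq:pred}). At a collider, the lightest leptoquark would decay to
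a top quark and a charged lepton of a single flavor. For $\delta=\pi$ that lepton is
an electron or a muon.

\appendix

\section{Independence of the Dipole and the $Z$-Penguin}
\label{app:flavor}

We show that $G/F$ decreases strictly for $0<x\le1/64$. This implies $W\ne0$ for
distinct leptoquark masses above $8m_t$. With $D=1-u+ux$, the loop functions are
\begin{equation}
F(x)=\frac12\int_0^1\frac{u(1-u)^2}{D^2}\,du\ ,\qquad
G(x)=\int_0^1\frac{u}{D}\,du\ .
\end{equation}
Both are positive and decreasing, while $xG$ is increasing. Using $1-u\le D$ for
$F$, and the closed form for $G$, we find
\begin{equation}
-F'=\int_0^1\frac{u^2(1-u)^2}{D^3}\,du\le G\ ,\qquad
-xG'=\frac{1-2xG}{1-x}\ .
\end{equation}
It is therefore enough to show that $F(1-2xG)>xG^2$. For $x\le1/64$ we have
$F>0.212$, $G>3.27$ and $xG<0.052$. Moreover,
\begin{equation}
\frac{d\ln(xG^2)}{d\ln x}\ge1-\frac2{(1-x)G}>0\ ,
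\end{equation}
so $xG^2$ is at most its value $0.168$ at $x=1/64$. Since
$0.212\times0.896>0.168$, the claim follows.

\section{Properties of the Two-Loop Integral}
\label{app:int}

\subsection{Total Positivity}

We pass to position space, as is customary for sunrise-type
integrals~\cite{GKP}. The octet propagator is the Fourier transform of
$D_f(r)=m_fK_1(m_fr)/4\pi^2r$, where $r=|x|$ and $K_1$ is a modified Bessel
function. It is positive, and it tends to $1/4\pi^2r^2$ as $m_f\to0$. For the other
propagators we use
\begin{equation}
\frac1{p^2(p^2+a)}=\int_0^\infty ds\,e^{-sp^2}\,\frac{1-e^{-as}}a\ .
\end{equation}
The Gaussian integrals over $p$ and $q$ then give
\begin{equation}
K(a,b)=\int_0^\infty d\nu(r)\,f_a(r)f_b(r)\ ,\qquad
f_a(r)=\int_0^\infty\frac{ds}{s^2}\,e^{-r^2/4s}\,\frac{1-e^{-as}}a\ ,
\label{eq:gram}
\end{equation}
with the positive measure $d\nu=2\pi^2r^3D_f(r)\,dr$. The integral converges,
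because $f_a$ grows only logarithmically at small $r$ and falls like $r^{-2}$ at
large $r$.

Let $0<a_1<\dots<a_n$, and consider a non-trivial real combination
\begin{equation}
\sum_ic_if_{a_i}(r)=4\int_0^\infty du\,e^{-r^2u}\,\psi\Big(\frac1{4u}\Big)\ ,\qquad
\psi(s)=\sum_ic_i\,\frac{1-e^{-a_is}}{a_i}\ .
\label{eq:laplace}
\end{equation}
The function $\psi$ is a non-trivial sum of at most $n+1$ real exponentials with
distinct exponents, so by Rolle's theorem it has at most $n$ real zeros. One of
them is $s=0$. Hence $\psi$ changes sign at most $n-1$ times for $s>0$.

We now apply Laguerre's form of Descartes' rule~\cite{PS,Karlin}. It states that a
convergent Laplace transform of a continuous function that is not identically zero
has no more positive zeros than the function has sign changes. The
combination~(\ref{eq:laplace}) thus has at most $n-1$ zeros for $r>0$. It follows
that $\det[f_{a_i}(r_k)]\ne0$ whenever $0<r_1<\dots<r_n$. The set of ordered $a_i$
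and ordered $r_k$ is connected, so this determinant has a single sign on it.

Finally, the Cauchy--Binet formula applied to Eq.~(\ref{eq:gram}) gives
\begin{equation}
\det[K(a_i,b_j)]=\int_{r_1<\dots<r_n}\det[f_{a_i}(r_k)]\,\det[f_{b_j}(r_k)]\,
\prod_kd\nu(r_k)\ .
\end{equation}
The integrand is strictly positive, which proves Eq.~(\ref{eq:TP}).

\subsection{Bounds and the Light-Octet Limit}

With $y=p^2$ and $y'=q^2$, Eq.~(\ref{eq:K}) reads
\begin{equation}
K(a,b)=\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'}{(y+a)(y'+b)}
\Big\langle\frac1{(p-q)^2+m_f^2}\Big\rangle\ ,
\end{equation}
where the brackets denote the angular average. This average is at most its massless
value $1/\max(y,y')$. By Jensen's inequality it is at least $1/(y+y'+m_f^2)$.

For $a\ge m_f^2$, the lower bound gives
\begin{equation}
aK(a,a)\ge\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'}{(1+y)(1+y')(1+y+y')}
=\int_0^\infty\frac{\ln(1+y)}{y(1+y)}\,dy=\frac{\pi^2}6\ .
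\end{equation}
In the massless case we split the integral at $y=y'$ and use
\begin{equation}
\int_0^\infty\frac{\ln(1+\zeta y)}{y(1+y)}\,dy=\frac{\pi^2}6-\Li(1-\zeta)\ .
\end{equation}
Both sides vanish at $\zeta=0$ and have the derivative $\ln\zeta/(\zeta-1)$. We
obtain
\begin{equation}
K_0(a,b)=\frac1a\Big[\frac{\pi^2}6-\Li\Big(1-\frac ab\Big)\Big]
+\frac1b\Big[\frac{\pi^2}6-\Li\Big(1-\frac ba\Big)\Big]\ ,\qquad
\rho_0=\frac{3\sqrt{ab}}{\pi^2}\,K_0(a,b)\ .
\label{eq:K0}
\end{equation}
This completes the proof of Eq.~(\ref{eq:bounds}). Setting $\zeta=a/b=e^{-L}$, the
reflection and inversion formulae for the dilogarithm give
\begin{equation}
\rho_0=\frac{3\sqrt\zeta}{\pi^2}\Big[\frac{\pi^2}3+\frac{L^2}2
+\frac{1-\zeta}\zeta\big(\Li(\zeta)-L\ln(1-\zeta)\big)\Big]\ ,
\end{equation}
and expanding in $\zeta$ yields Eq.~(\ref{eq:rho0}).

\end{document}
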